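# Eigenfunction bases force Birkhoff regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ordinary differential operator of order $n\ge2$ on $[0,1]$, with integrable coefficients and arbitrary two-point boundary conditions. We prove that if the conditions are not Birkhoff regular, then for each $K$ only finitely many finite-rank spectral projections of $L$ have norm at most $K$. Hence the root subspaces form a basis with parentheses if and only if the conditions are regular. We also prove that the eigenfunctions and associated functions of an irregular problem never form a Schauder basis of $L^p$, $1<p<\infty$, in any order. Nothing is assumed about the location or multiplicities of the eigenvalues. Finally, we give real boundary conditions for $d^6/dx^6$ with infinitely many eigenvalues, all real and simple, whose eigenfunctions are not even complete.

## 1. Introduction

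Let $n\ge2$, $1<p<\infty$ and $1/p+1/p'=1$. Put
$$\ell y=y^{(n)}+By,\qquad By=\sum_{k=0}^{n-2}b_ky^{(k)},\qquad b_k\in L^1(0,1).$$
Any $n$ independent two-point boundary conditions of order less than $n$ can be normalised as $U_my=0$, $1\le m\le n$, where
$$U_my=U_m^0y+\text{terms of lower order},\qquad U^0_my=\alpha_my^{(k_m)}(0)+\beta_my^{(k_m)}(1),$$
and the forms $U_m^0$ are linearly independent. Let $L$ be $\ell$ acting in $L^p(0,1)$ on
$$D(L)=\{y\in W^{n,1}:\ \ell y\in L^p,\ Uy=0\}.$$
We always assume that the spectrum is not the whole plane, so the resolvent is compact. Birkhoff regularity is the non-vanishing of one or two determinants built from $\alpha_m,\beta_m,k_m$. It is recalled in §2. *Irregular* means not Birkhoff regular, and includes all degenerate cases.

Write $P_\mu$ for the Riesz projection of an eigenvalue $\mu$, and $P_F=\sum_{\mu\in F}P_\mu$ for a finite set $F$ of eigenvalues. A *canonical system* of eigenfunctions and associated functions is obtained by choosing, in each root subspace, a basis made of Jordan chains:
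$$(L-\mu)u_k=u_{k-1},\qquad u_{-1}=0.$$
For a member $u$ of the system, define $u^*\in L^{p'}$ by letting $\langle f,u^*\rangle=\int fu^*$ be the coefficient of $u$ in $P_\mu f$. Following Davies [2], call the system *tame* if $\sup\|u\|_p\|u^*\|_{p'}<\infty$. We do not include completeness in this definition. Every canonical system that is a Schauder basis is tame.

Pelloni and Smith [10, (Q1)] ask which boundary conditions give $(-i\,d/dx)^n$ a basis of eigenfunctions "in any appropriate sense". We study this question for every $L$ as above.

### Previous results

Sufficiency of regularity is classical. The following statement is due to Mikhailov [8] and Kesel'man [4] in the strongly regular case, and to Shkalikov [14] in general.

> **(R)** If $L$ is regular and $p=2$, its spectrum splits into finite sets $F_k$ such that $\sum_kP_{F_k}f$ converges unconditionally to $f$ for every $f$. For large $k$ the rank of $P_{F_k}$ is at most two, and it is one if $n$ is odd.

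The best general converse is Minkin's theorem [9]: an *unconditional* basis of root functions in $L^2$ forces regularity. As Makin points out [7, §5.3], it was obtained for bounded multiplicities. Shiryaev and Shkalikov [12] announced the extension to unconditional bases with parentheses of length at most two.

For conditional bases the problem was open even when $n=2$. In that order the non-degenerate irregular case is classical (see [7, §4]). For degenerate conditions the multiplicities can tend to infinity. Makin excluded a basis when they are $o(|\mu|^{1/4})$, and stated the remaining case as unsolved [7, §5.6].

### New results

Call a finite-rank projection *reducing* if it commutes with the resolvent of $L$. Every $P_F$ is reducing.

**Theorem 1.** *Let $L$ be irregular. For every $K$ there is $R$ such that, for every reducing projection $P$ with $\|P\|\le K$, all eigenvalues of $L|_{\operatorname{Ran}P}$ have modulus at most $R$. In particular, $\|P_F\|\to\infty$ as $\max_{\mu\in F}|\mu|\to\infty$.*

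**Theorem 2.** *Let $L$ be irregular, and fix a canonical system. For every $K$, only finitely many of its chains satisfy $\|u\|_p\|u^*\|_{p'}\le K$ for all their members. In particular, the system is not a Schauder basis of $L^p$ in any order.*

**Corollary 3.** *Suppose $L$ has infinitely many eigenvalues.*

**(A)** *The following are equivalent.*

1. *$L$ is Birkhoff regular.*
2. *For some $p$, infinitely many of the projections $P_F$ are uniformly bounded in $L^p$.*
3. *For some $p$, the root subspaces form a basis with parentheses: there are finite sets $F_1\subset F_2\subset\cdots$ with $P_{F_N}f\to f$ for all $f\in L^p$.*
4. *The root subspaces form an unconditional basis with parentheses in $L^2$.*

**(B)** *For a canonical system in $L^2$, the following are equivalent: it is tame; it is a Schauder basis in some order; it is a Riesz basis after normalisation. These properties imply regularity, and for odd $n$ they are equivalent to it.*

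**(C)** *In $L^2$, the series $\sum_\mu P_\mu f$ converges unconditionally to $f$ for every $f$ if and only if $\sup_\mu\|P_\mu\|<\infty$.*

So the projection-norm test, which for general operators is only a necessary condition for a basis, is also sufficient for two-point problems. It even implies completeness. The equivalence of the Schauder and Riesz properties was known for periodic and antiperiodic Schrödinger operators [3].

Theorems 1 and 2 settle Makin's problem, and its analogue in every order, for canonical systems in any enumeration and for arbitrary bases of the root subspaces enumerated one eigenvalue at a time. We do not treat systems that both interleave the root subspaces and are not made of Jordan chains.

Irregular problems are often still complete, as in the classes studied by Shkalikov [13], Locker [6] and Rykhlov [11]. Our last result shows that completeness can fail for a pure derivative with a very simple spectrum.

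**Theorem 4.** *Let $Ly=y^{(6)}$ with*
$$y(0)=3y(1),\qquad y'''(1)=-3y'''(0),\qquad y'(1)=y''(0)=y^{(4)}(0)=y^{(5)}(1)=0.$$
*The spectrum consists of the algebraically simple eigenvalues $-((2k+1)\pi)^6$, $k\ge0$. Every eigenfunction is orthogonal to $x^5-10x^3+15x^2-5x$, and the closed span of the eigenfunctions has infinite codimension.*

### Method

Minkin [9] connected irregularity with resolvent growth. We work with the corresponding approximate eigenfunctions, or quasimodes, in the spirit of [2].

For an irregular problem, every moderately good quasimode turns out to be close to a much better one. A bounded reducing projection passes this gap on to its range. Its range has no quasimodes near $\lambda=\infty$, and continuity in $\lambda$ prevents them from appearing across the gap. No eigenvalue asymptotics or lower bounds for the characteristic determinant are needed.

**Notation.** We write $\|\cdot\|$ for the $L^p(0,1)$ norm, $\omega=e^{2\pi i/n}$, $\lambda=\rho^n$ and $r=|\rho|$. In arguments with sequences we suppress the sequence index and pass to subsequences freely. The symbols $O$, $o$ and $\asymp$ then refer to the sequence.

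## 2. The algebra of irregular boundary conditions

A *wave* is a pair $\kappa=(\epsilon,j)\in\{0,1\}\times\mathbb Z/n\mathbb Z$. Put $d_\kappa(x)=|x-\epsilon|$. The *direction* of $\kappa$ is $\nu_\kappa=-\omega^j$ if $\epsilon=0$, and $\nu_\kappa=\omega^j$ if $\epsilon=1$. Thus
$$e^{\omega^j\rho(x-\epsilon)}=e^{-\nu_\kappa\rho d_\kappa(x)}.$$
For $\xi=(\xi_\kappa)\in\mathbb C^{2n}$ define
$$(A\xi)_m=\sum_j\omega^{jk_m}(\alpha_m\xi_{0,j}+\beta_m\xi_{1,j}).$$
If $y^{(k)}(\epsilon)=\sum_j(\omega^j\rho)^k\xi_{\epsilon,j}$ for $k<n$ and $\epsilon=0,1$, then
$$U_m^0y=\rho^{k_m}(A\xi)_m. \tag{2.1}$$
For $\rho\neq0$ all boundary data have this form, so $A$ maps onto $\mathbb C^n$.

When no $\omega^j\rho$ is purely imaginary, exactly $n$ waves satisfy $\operatorname{Re}(\nu_\kappa\rho)>0$. The corresponding $n\times n$ minors of $A$ are Birkhoff's determinants, up to nonzero factors. *Regularity* means that none of them vanishes.

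Call an element of $\ker A$ a *relation*. It is *supported* in an arc of the unit circle if the directions of its nonzero entries lie in that arc. Then $L$ is irregular exactly when some nonzero relation is supported in an open half circle.

The shift $(\sigma\xi)_{\epsilon,j+1}=\xi_{\epsilon,j}$ rotates directions by $2\pi/n$. It preserves relations, because $(A\sigma\xi)_m=\omega^{k_m}(A\xi)_m$.

**From here to the end of §5, $L$ is irregular.** Fix a nonzero relation $\eta$ supported in a closed arc of the least possible length $\gamma$. Then $\gamma<\pi$.

**Lemma 5.** *Let $J$ be a half circle, with or without either end point. The shifts $\sigma^l\eta$, $l\in\mathbb Z/n\mathbb Z$, that are supported in $J$ form a basis of the relations supported in $J$. Each end point of $J$ is a direction of at most one of these shifts.*

*Proof.* The argument is modelled on minimal polynomial bases and kernels of Toeplitz matrices (cf. [5]). Let $j$ range over $\mathbb Z$, and identify finitely supported families $(\xi_{\epsilon,j})$ with elements of $\mathcal A^2$, where $\mathcal A=\mathbb C[\sigma,\sigma^{-1}]$. The formula for $A$ still makes sense. Its kernel $\mathcal M$ is a submodule of complex codimension $n$. Give $(\epsilon,j)$ the real angle $2\pi j/n+(1-\epsilon)\pi$.

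Let $\xi$ be a relation supported in $J$. Lift $\eta$ and $\xi$ to elements of $\mathcal M$ whose angles lie in an interval of length $\gamma$ and in a lift of $J$, respectively.

Suppose $D=\det(\eta,\xi)\in\mathcal A$ is nonzero. Its largest and smallest exponents differ by at most $n(\gamma+\pi)/2\pi<n$. By the Smith normal form, $\mathcal A\eta+\mathcal A\xi$ has codimension $\dim\mathcal A/(D)<n$. This is impossible for a submodule of $\mathcal M$.

Hence $D=0$. Since $\mathcal A$ is a principal ideal domain, $\mathcal A\eta+\mathcal A\xi=\mathcal A\eta'$ for some $\eta'\in\mathcal M$.

Multiplication by a Laurent polynomial with extreme exponents $a\le b$ moves the smallest angle by exactly $2\pi a/n$ and the largest by exactly $2\pi b/n$. By minimality of $\gamma$, therefore, $\eta$ is a monomial multiple of $\eta'$. So $\xi\in\mathcal A\eta$, and the same observation shows that every shift occurring in $\xi$ is supported in $J$.

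Finally, different shifts supported in $J$ have different smallest angles and different largest angles. This gives their independence and the last assertion. ∎

## 3. Quasimodes

Put $|y|_r=\max_{k<n}r^{-k}\|y^{(k)}\|_\infty$. Fix $\theta\in C^\infty(\mathbb R)$ with $\theta=1$ on $(-\infty,1/3]$ and $\theta(t)+\theta(1-t)=1$. The next two lemmas hold for all large $r$.

**Lemma 6.** *If $y\in W^{n,1}$ and $\ell y\in L^p$, then*
$$r^{-1/p}|y|_r+\max_{k<n}r^{-k}\|y^{(k)}\|\le C\big(\|y\|+r^{-n}\|\ell y\|\big).$$

*Proof.* Cut $[0,1]$ into intervals $I$ of length between $1/r$ and $2/r$. Put $N_I=\max_{k<n}r^{-k}\sup_I|y^{(k)}|$. The rescaled Sobolev inequality gives
$$N_I\le Cr\int_I|y|+Cr^{1-n}\int_I|y^{(n)}|.$$
Since $r^{1-n}\int_I|By|\le Cr^{-1}N_I$, we may replace $y^{(n)}$ by $\ell y$. Hölder's inequality then gives
$$N_I\le Cr^{1/p}\big(\|y\|_{L^p(I)}+r^{-n}\|\ell y\|_{L^p(I)}\big).$$
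Take the maximum over $I$ for the first estimate, and sum $p$-th powers for the second. ∎

**Lemma 7.** *If $w$ is smooth and $U^0w=0$, there is $\tilde w\in D(L)$ with*
$$r^n\|\tilde w-w\|+\|L\tilde w-w^{(n)}\|\le Cr^{n-1-1/p}|w|_r.$$

*Proof.* Let $E_r(x)=\theta(rx)x_+^{n-1}/(n-1)!$. Then $E_r^{(n)}=\delta_0+r\psi(r\,\cdot)$ for a fixed $\psi\in C_c^\infty$.

For $y\in C^{n-1}[0,1]$, define $Ty$ as $E_r*(By)$ plus a combination of the functions
$$\theta(r|x-\epsilon|)\,(r(x-\epsilon))^k,\qquad k<n,\quad \epsilon=0,1.$$
Choose the combination, linearly in $y$, so that $U^0Ty=(U-U^0)y$. Both $r^{1-n}\|By\|_1$ and $r^{-k_m}|(U_m-U_m^0)y|$ are at most $Cr^{-1}|y|_r$, so its coefficients can be taken to obey the same bound. Young's inequality gives
$$|Ty|_r\le Cr^{-1}|y|_r,\qquad r^n\|Ty\|+\|(Ty)^{(n)}-By\|\le Cr^{n-1-1/p}|y|_r.$$

Solve $\tilde w=w-T\tilde w$ in $C^{n-1}$ by a Neumann series. Then $|\tilde w|_r\le2|w|_r$, $U\tilde w=0$, and $\ell\tilde w-w^{(n)}=B\tilde w-(T\tilde w)^{(n)}$. The estimate follows. ∎

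Our quasimodes are
$$v_\rho=\sum_\kappa\eta_\kappa\,\theta(d_\kappa)\,e^{-\nu_\kappa\rho d_\kappa}.$$
By (2.1), $U^0v_\rho=0$. Replacing $\eta$ by $\sigma^l\eta$ in this formula gives $v_{\omega^l\rho}$. Put
$$h(\rho)=\min_{\eta_\kappa\ne0}\operatorname{Re}(\nu_\kappa\rho),\qquad s(\rho)=1+|h(\rho)|,\qquad \tau(\rho)=1+\min_j|\operatorname{Re}(\omega^j\rho)|.$$
Note that $\tau(\omega\rho)=\tau(\rho)\le s(\rho)\le1+r$. If $h(\rho)$ is bounded below, then
$$\|v_\rho\|=O(s(\rho)^{-1/p}),\qquad |v_\rho|_r=O(1). \tag{3.1}$$
If $h(\rho)\ge0$, then $\|v_\rho^{(n)}-\rho^nv_\rho\|\le Cr^{n-1}e^{-h(\rho)/3}$, because only derivatives of the cutoffs contribute. Lemma 7 then gives
$$r^n\|\tilde v_\rho-v_\rho\|+\|(L-\rho^n)\tilde v_\rho\|\le Cr^{n-1}s(\rho)^{-1/p}. \tag{3.2}$$

The next lemma says that these functions account for all quasimodes. Given $\phi$ and $\rho$, define
$$\phi_j=\frac1n\sum_{k=0}^{n-1}(\omega^j\rho)^{-k}\phi^{(k)},\qquad \xi_{\epsilon,j}=\phi_j(\epsilon).$$
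Then $\phi^{(k)}=\sum_j(\omega^j\rho)^k\phi_j$ for $k<n$.

**Lemma 8.** *There is $C_0\ge1$, depending only on $L$ and $p$, with the following property. Fix $\delta\in[0,1]$. Take sequences $\rho\to\infty$ and $\phi\in D(L)$ with*
$$\|\phi\|=1,\qquad \|(L-\rho^n)\phi\|\le\delta\,\tau(\rho)\,r^{n-1}.$$
*Assume that $\delta=0$ or that $\tau(\rho)\to\infty$. Then, along a subsequence,*
$$\Big\|\phi-\sum_l\chi_lv_{\omega^l\rho}\Big\|\le C_0\delta+o(1),\qquad \chi_l=O\big(s(\omega^l\rho)^{1/p}\big), \tag{3.3}$$
*where $l$ runs over the indices for which $h(\omega^l\rho)$ is bounded below. If $\delta=0$, then also*
$$\xi=\sum_l\chi_l\sigma^l\eta+o(1),\qquad \phi_j=\xi_\kappa e^{-\nu_\kappa\rho d_\kappa}+o(1)\ \text{ uniformly}. \tag{3.4}$$
*The last formula holds for every wave $\kappa=(\epsilon,j)$ with $\operatorname{Re}(\nu_\kappa\rho)$ bounded below.*

*Proof.* We may assume that $\rho/r\to\rho_\infty$ and that each $\operatorname{Re}(\nu_\kappa\rho)$ has constant sign and a limit in $[-\infty,\infty]$. The waves whose limit is not $-\infty$ are those with direction in a half circle $J$. It is obtained from $\{\nu:\operatorname{Re}(\nu\rho_\infty)\ge0\}$ by possibly removing an end point. Write $\tau=\tau(\rho)$ and $s_\kappa=1+|\operatorname{Re}(\nu_\kappa\rho)|\ge\tau$.

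Let $f=(L-\rho^n)\phi$. By Lemma 6,
$$\|\phi_j\|\le C,\qquad |\phi|_r\le Cr^{1/p},\qquad r^{1-n}\|B\phi\|_1\le Cr^{-1/p'}=o(1).$$
Direct differentiation gives
$$\phi_j'=\omega^j\rho\,\phi_j+\tfrac1n(\omega^j\rho)^{1-n}(f-B\phi).$$
For each $j$, choose $\kappa=(\epsilon,j)$ with $\operatorname{Re}(\nu_\kappa\rho)\ge0$ and integrate from $x=\epsilon$. The exponential kernel is bounded by $Ce^{-s_\kappa|x-t|}$, so
$$\phi_j=\xi_\kappa e^{-\nu_\kappa\rho d_\kappa}+R_j,\qquad \|R_j\|\le C\delta+o(1),\qquad \|R_j\|_\infty\le C\delta\tau^{1/p}+o(1). \tag{3.5}$$
If $s_\kappa$ is bounded, then $\delta=0$, and the same formula holds from the other end point. This proves the second part of (3.4).

Taking $L^p$ norms in (3.5), and then evaluating at the opposite end point, gives $\xi_\kappa=O(s_\kappa^{1/p})$ for all waves. It also gives $|\xi_\kappa|\le C\delta\tau^{1/p}+o(1)$ when $\nu_\kappa\notin J$.

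By (2.1) and $U\phi=0$, we have $A\xi=O(r^{-1}|\phi|_r)=o(1)$. By finite-dimensional linear algebra, there is a relation $\xi'$ supported in $J$ with
$$|\xi-\xi'|\le C\delta\tau^{1/p}+o(1).$$
Lemma 5 gives $\xi'=\sum_l\chi_l\sigma^l\eta$, summed over the stated indices. This proves the first part of (3.4).

Independence of the shifts gives $\chi_l=O(r^{1/p})$. This is the required bound unless $s(\omega^l\rho)=o(r)$. In that case $s(\omega^l\rho)=s_\kappa$ for a wave $\kappa$ of $\sigma^l\eta$ whose direction is an end point of $J$. No other shift contributes to $\xi'_\kappa$, so $\chi_l=O(|\xi'_\kappa|)=O(s_\kappa^{1/p})$.

Finally, $\phi=\sum_j\phi_j$, so (3.5) gives
$$\Big\|\phi-\sum_{\nu_\kappa\in J}\xi_\kappa\theta(d_\kappa)e^{-\nu_\kappa\rho d_\kappa}\Big\|\le C\delta+o(1).$$
Indeed, if $s_\kappa\to\infty$, inserting the cutoff costs $O(s_\kappa^{1/p}e^{-s_\kappa/3})=o(1)$. If $s_\kappa$ is bounded, both waves $(0,j)$ and $(1,j)$ occur, and their cutoffs add up to one.

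Each function $\theta(d_\kappa)e^{-\nu_\kappa\rho d_\kappa}$ in the sum has norm $O(\tau^{-1/p})$. So we may replace $\xi$ by $\xi'$, which gives (3.3). When $\delta>0$ we have $\tau\to\infty$, and all the constants multiplying $\delta$ depend only on $L$ and $p$. ∎

## 4. Proof of Theorem 1

Fix $K\ge1$ and put $\delta=1/(4KC_0)$. In this section $P$ denotes a nonzero reducing projection with $\|P\|\le K$. Its range lies in $D(L)$, and $LP=PL$ on $D(L)$. Put
$$m_P(\rho)=\min_{\phi\in\operatorname{Ran}P,\ \|\phi\|=1}\ \frac{\|(L-\rho^n)\phi\|}{\tau(\rho)r^{n-1}} .$$

### Step 1. A resolvent bound that is uniform in $P$

We claim that there is $S$, independent of $P$, such that $m_P(\rho)\ge\delta$ whenever $\tau(\rho)\ge S$.

Otherwise there are sequences $P$ and $\rho$ with $\tau(\rho)\to\infty$ and $m_P(\rho)<\delta$. For each term of the sequence, $m_P(t\rho)$ is continuous in $t\ge1$. Its lower limit as $t\to\infty$ is at least $1$, because $L$ is bounded on $\operatorname{Ran}P$. Also $\tau(t\rho)\ge\tau(\rho)$. Replacing $\rho$ by a suitable $t\rho$, we may assume that
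$$m_P(\rho)=\delta,\qquad\tau(\rho)\to\infty.$$

Apply Lemma 8 to a minimiser $\phi$, and put $w=\sum_l\chi_l\tilde v_{\omega^l\rho}$. Here $h(\omega^l\rho)\to+\infty$ for each $l$ in the sum. By (3.2) and (3.3),
$$\|\phi-w\|\le C_0\delta+o(1),\qquad \|(L-\rho^n)w\|=O(r^{n-1}).$$
Since $P\phi=\phi$, we get $\|Pw\|\ge3/4-o(1)$, while $\|(L-\rho^n)Pw\|=O(r^{n-1})$. Hence $m_P(\rho)=O(1/\tau(\rho))\to0$. This contradiction proves the claim.

Applying the claim to $Pw$ gives, for every $w\in D(L)$,
$$\|Pw\|\le\frac K\delta\cdot\frac{\|(L-\rho^n)w\|}{\tau(\rho)r^{n-1}}\qquad\text{if }\tau(\rho)\ge S. \tag{4.1}$$

### Step 2. The remaining eigenvalues

Suppose the theorem is false. Then there are sequences $P$, $\rho\to\infty$ and unit vectors $\phi=P\phi$ with $L\phi=\rho^n\phi$. Step 1 gives $\tau(\rho)<S$. So, along a subsequence, there is a direction $\nu$ with $|\operatorname{Re}(\nu\rho)|<S$, and $|\operatorname{Re}(\nu_\kappa\rho)|\asymp r$ whenever $\nu_\kappa\ne\pm\nu$.

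The eigenfunction case of Lemma 8 gives
$$\phi=\sum_l\chi_lv_{\omega^l\rho}+o(1).$$
We show that $P$ sends this sum to $o(1)$.

*Terms with $h(\omega^l\rho)\asymp r$.* Put $\rho'=\rho+\bar\nu\sqrt r$, so that $\tau(\rho')\asymp\sqrt r$. By (3.2) and (4.1),
$$\|Pv_{\omega^l\rho'}\|=O(r^{-1/2-1/p}).$$
Differentiating in $\rho$ gives the same bound for $\|v_{\omega^l\rho'}-v_{\omega^l\rho}\|$. Since $\chi_l=O(r^{1/p})$, we obtain $\chi_lPv_{\omega^l\rho}\to0$.

*The other terms.* By Lemma 5, at most one shift $\sigma^{l_+}\eta$ in the sum involves the direction $\nu$, and at most one shift $\sigma^{l_-}\eta$ involves $-\nu$. No shift involves both, because $\gamma<\pi$. Their coefficients are bounded, by (3.3). Omitting any absent term, define the entire function
$$y(\zeta)=\sum_\pm\chi_{l_\pm}e^{\pm\nu\zeta/2}\,v_{\omega^{l_\pm}(\rho+\zeta)}.$$
The following estimates are uniform for $\zeta$ in compact sets. We have $U^0y(\zeta)=0$ and $|y(\zeta)|_r=O(1)$.

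Write $\xi'=\sum_l\chi_l\sigma^l\eta$. If $\omega^j=\pm\nu$, the waves $(0,j)$ and $(1,j)$ together contribute to $y(\zeta)$ the function
$$e^{-\omega^j\zeta/2}\,e^{\omega^j(\rho+\zeta)x}\Big[\xi'_{0,j}\theta(x)+e^{-\omega^j\rho}\xi'_{1,j}\theta(1-x)\Big].$$
By (3.4), $e^{-\omega^j\rho}\xi'_{1,j}=\xi'_{0,j}+o(1)$. So the bracket is a constant plus $o(1)\theta(x)$. All other waves are exponentially small where the cutoffs vary. Therefore
$$\big\|\big(\partial_x^n-(\rho+\zeta)^n\big)y(\zeta)\big\|=o(r^{n-1}).$$

If $\operatorname{Re}(\nu\zeta)>2S$, then eventually $\tau(\rho+\zeta)\ge S$. Lemma 7 and (4.1) show that $Py(\zeta)\to0$ locally uniformly in this half-plane. The entire functions $Py(\zeta)$ are uniformly bounded on every disc. Hadamard's three circles theorem now gives $Py(0)\to0$.

Thus $\phi=P\phi=Py(0)+o(1)\to0$, contradicting $\|\phi\|=1$. ∎

## 5. Proof of Theorem 2

Suppose infinitely many chains $u_0,u_1,\dots$ satisfy the bound with the same $K$. Their eigenvalues $\mu=\rho^n$ tend to infinity. Scale each chain so that $\|u_0\|=1$. Put $g_k=u_k^*$, and put $g_k=0$ beyond the end of the chain. Then
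$$\langle(L-\mu)w,g_k\rangle=\langle w,g_{k+1}\rangle\qquad(w\in D(L),\ k\ge0). \tag{5.1}$$

Apply Lemma 8 to $\phi=u_0$. Since $\langle u_0,g_0\rangle=1$ and $\|g_0\|_{p'}\le K$, some term $\chi_l\langle v_{\omega^l\rho},g_0\rangle$ stays away from zero. Replace $\rho$ by $\omega^l\rho$, which only relabels the waves, and write $s=s(\rho)$. Now $h(\rho)$ is bounded below, and (3.1) and (3.3) give
$$|\chi_0|\asymp s^{1/p},\qquad |\langle s^{1/p}v_\rho,g_0\rangle|\ge c>0. \tag{5.2}$$

We may assume $\rho/r\to\rho_\infty$. There are two cases, each with its own scale $\Lambda$.

* **Case A: $s=o(r)$.** Fix a wave $\kappa_0=(\epsilon,j_0)$ attaining the minimum in $h(\rho)$, and let $\nu$ be its direction. Put $\Lambda=-n\rho^{n-1}s/\nu$.
* **Case B: $s\asymp r$.** Put $\Lambda=r^n$.

Set $\hat u_k=\Lambda^ku_k$ and $\hat g_k=\Lambda^{-k}g_k$. By a diagonal argument, we may assume that $a_k=\lim\|\hat u_k\|\in[0,\infty]$ exists for every $k$. Here $\|\hat u_k\|$ is read as $\infty$ beyond the end of the chain. Let $M$ be the first index with $a_M=\infty$, or $M=\infty$ if there is none.

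For $k<M$ we have $(\ell-\mu)\hat u_k=\Lambda\hat u_{k-1}$ and $\Lambda=O(r^n)$. Lemma 6 and our hypothesis give
$$|\hat u_k|_r=O(r^{1/p}),\qquad\|B\hat u_k\|_1=O(r^{n-2+1/p}),\qquad \limsup\|\hat g_k\|_{p'}\le K/a_k. \tag{5.3}$$
If $M<\infty$, then $\hat g_M\to0$.

In each case we first bound $a_k$ from below. We then use (5.1) and a uniqueness argument to contradict (5.2).

### Case A

For any wave $\kappa$,
$$\Lambda^{-1}(\partial_x^n-\mu)\big[e^{-\nu_\kappa\rho d_\kappa}\psi(sd_\kappa)\big]=e^{-\nu_\kappa\rho d_\kappa}(\mathcal D_\kappa\psi)(sd_\kappa), \tag{5.4}$$
where
$$\mathcal D_\kappa=\frac{\rho^n}{\Lambda}\Big[\Big(1-\frac{s}{\nu_\kappa\rho}\partial_t\Big)^n-1\Big]\longrightarrow\frac\nu{\nu_\kappa}\partial_t$$
coefficient by coefficient.

*Lower bound.* For $k<M$, consider $s^{-1/p}e^{\nu\rho d_{\kappa_0}}\hat u_k$ as a function of $t=sd_{\kappa_0}\in(0,1)$. Its $L^p(0,1)$ norm is at most $C\|\hat u_k\|$. Let $Y_k$ be a weak limit.

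By (5.3), the term coming from $B$ in the rescaled equation has $L^1(dt)$ norm $O(r^{-1/p'})$. So (5.4) gives $Y_k'=Y_{k-1}$ in the sense of distributions, with $Y_{-1}=0$.

We check that $Y_0\ne0$. By (3.4) and Lemma 5, $\xi_{\kappa_0}=\chi_0\eta_{\kappa_0}+o(1)$. So the component $\phi_{j_0}$ of $u_0$ contributes the nonzero constant $\lim s^{-1/p}\xi_{\kappa_0}$. Each other component contributes, up to $o(1)$, an $L^p$-bounded multiple of $e^{zt}$ with $|z|\asymp r/s\to\infty$. Integration by parts shows that these contributions tend weakly to zero.

Thus $Y_k$ is a polynomial with leading term $Y_0t^k/k!$. A monic polynomial of degree $k$ has $L^1(0,1)$ norm at least $4^{-k}$, by the Korkin–Zolotarev theorem [1]. Hence
$$a_k\ge c\,4^{-k}/k!\qquad(k<M). \tag{5.5}$$

*Contradiction.* Define
$$W\psi=s^{1/p}\sum_\kappa\eta_\kappa\,\psi(sd_\kappa)\,e^{-\nu_\kappa\rho d_\kappa}.$$
Since $h(\rho)\ge s-C$, we have $\|W\psi\|\le C\|e^{-t}\psi\|_{L^p(0,\infty)}$. Use weak compactness together with (5.3) and (5.5). For every finite $k\le M$, and every $\psi$ with $e^{-t}\psi\in L^p$, we get
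$$\langle W\psi,\hat g_k\rangle\to\int_0^\infty\psi\,\Gamma_k\,dt,\qquad\|\Gamma_k\|_{p'}\le C4^kk!.$$
If $M<\infty$, then $\Gamma_M=0$.

Let $s\to s_\infty\in[1,\infty]$. Take $\psi\in C_c^\infty([0,s_\infty))$, constant near $0$. Eventually $U^0W\psi=0$, and $|W\psi|_r=O(s^{1/p})$.

Since $\gamma<\pi$, every wave of $\eta$ with direction other than $\nu$ has $\operatorname{Re}(\nu_\kappa\rho)\asymp r$. Its contributions to $W\psi'$ and to $\Lambda^{-1}(\partial_x^n-\mu)W\psi$ therefore have norm $O((s/r)^{1/p})=o(1)$. By (5.4) and Lemma 7, there is $\tilde w\in D(L)$ with
$$\tilde w=W\psi+o(1),\qquad \Lambda^{-1}(L-\mu)\tilde w=W\psi'+o(1)\qquad\text{in }L^p.$$
Now (5.1) gives $\int\psi'\Gamma_k=\int\psi\,\Gamma_{k+1}$ for $k<M$. Since $\psi(0)$ is arbitrary, this means
$$\Gamma_k'=-\Gamma_{k+1}\ \text{ on }(0,s_\infty),\qquad\Gamma_k(0)=0.$$

If $M<\infty$, it follows at once that $\Gamma_0=0$ on $[0,s_\infty)$. If $M=\infty$, Taylor's formula gives, for $t<1/4$,
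$$|\Gamma_0(t)|\le C\,4^kk!\,\frac{t^{k-1}}{(k-1)!}\longrightarrow0\qquad(k\to\infty).$$
Repeating this from $t=1/5,\,2/5,\dots$ again gives $\Gamma_0=0$ on $[0,s_\infty)$.

But $s^{1/p}v_\rho=W[\theta(\cdot/s)]$, and $e^{-t}\theta(t/s)$ converges in $L^p$ to a function supported in $[0,s_\infty)$. Hence $\langle s^{1/p}v_\rho,g_0\rangle\to0$, contradicting (5.2).

### Case B

*Lower bound.* By (3.4), (5.2) and the independence of the shifts, $|\xi|\asymp r^{1/p}$. Choose an end point $\epsilon$ with $\max_j|\xi_{\epsilon,j}|\asymp r^{1/p}$.

For $k<M$, consider $r^{-1/p}\hat u_k$ as a function of $t=r|x-\epsilon|$. By (5.3), its derivatives of order less than $n$ are bounded, and the term coming from $B$ in its equation is $O(1/r)$ in $L^1(dt)$. So a subsequence converges in $C^{n-1}_{\rm loc}[0,\infty)$. The limits $Y_k$ have bounded derivatives and satisfy
$$\|Y_k\|_{L^p(0,\infty)}\le a_k,\qquad Q(\partial_t)Y_k=Y_{k-1},\qquad Q(z)=((-1)^\epsilon z)^n-\rho_\infty^n.$$
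By the choice of $\epsilon$, the Cauchy data of $Y_0$ at $0$ are nonzero.

The Laplace transforms $F_k$ of $Y_k$ satisfy $QF_k=F_{k-1}+q_k$, where the $q_k$ are polynomials of degree less than $n$ and $q_0\ne0$. Hence
$$N_k:=Q^{k+1}F_k=q_0+Qq_1+\dots+Q^kq_k$$
is a polynomial of degree less than $n(k+1)$.

The polynomial $Q$ has $n$ distinct roots on the unit circle, so $q_0(z_0)\ne0$ at one of them. Since $|z_0-2|\le3$, the standard growth estimate for polynomials gives
$$|q_0(z_0)|=|N_k(z_0)|\le3^{n(k+1)}\max_{|z-2|=1}|Q^{k+1}F_k|\le C^{k+1}a_k.$$
By (5.3), $\limsup\|\hat g_k\|_{p'}\le C_1^{k+1}$ for every finite $k\le M$.

*Contradiction.* The open sector $\Sigma=\{\zeta:h(\zeta)>0\}$ contains $\rho_\infty$. By (3.1) and Montel's theorem, we may assume that the limits
$$G_k(\zeta)=\lim\langle r^{1/p}v_{r\zeta},\hat g_k\rangle$$
exist locally uniformly in $\Sigma$. They are holomorphic and satisfy $|G_k(\zeta)|\le C(\zeta)C_1^k$. By (3.2) and (5.1),
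$$G_k(\zeta)=(\zeta^n-\rho_\infty^n)^kG_0(\zeta).$$
If $M<\infty$, then $G_M=0$, so $G_0=0$. If $M=\infty$, letting $k\to\infty$ shows that $G_0$ vanishes wherever $|\zeta^n-\rho_\infty^n|>C_1$, so again $G_0=0$. But (5.2) says that $G_0(\rho_\infty)\ne0$.

This proves the first assertion of Theorem 2. If the system were a Schauder basis, its coefficient functionals would be the $u^*$, since both families are biorthogonal to a complete system. The projections $f\mapsto\langle f,u^*\rangle u$ would then be uniformly bounded, as differences of consecutive partial sums. This contradicts the first assertion. ∎

## 6. Proof of Corollary 3

**(A)** Statement (R) gives $1\Rightarrow4$, and $4\Rightarrow3$ is trivial. The Banach–Steinhaus theorem gives $3\Rightarrow2$. Theorem 1 gives $2\Rightarrow1$.

**(B)** A Riesz basis is a Schauder basis, and a Schauder basis is tame. Suppose the system is tame. By Theorem 2, $L$ is regular, so (R) applies and
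$$\|f\|_2^2\asymp\sum_k\|P_{F_k}f\|_2^2.$$
For large $k$, $P_{F_k}$ is a sum of at most two of the projections $f\mapsto\langle f,u^*\rangle u$, and these are uniformly bounded. Hence $\|f\|_2^2\asymp\sum_u\|\langle f,u^*\rangle u\|_2^2$. The system is complete by (R), so after normalisation it is a Riesz basis. For odd $n$, (R) gives this conclusion from regularity alone.

**(C)** Necessity follows from Banach–Steinhaus. For sufficiency, Theorem 1 gives regularity, and the argument for (B) applies with the $P_\mu$ in place of the rank-one projections. ∎

**Remark.** In [10, §4.1], the irregular third-order problem
$$u(0)=u(1),\qquad u'(0)=-2u'(1),\qquad u''(0)=u''(1)$$
is stated to be tame. Theorem 2 shows that it is not, and this can also be seen directly. Its $k$-th eigenfunction is a combination of three boundary layers of width $\asymp1/k$, whose exponents change by $O(1)$ from one $k$ to the next. So any four consecutive normalised eigenfunctions lie within $O(1/k)$ of a three-dimensional space, and one of the four projections has norm at least $ck$. The conclusion in [10] that these eigenfunctions are not a basis is unaffected.

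## 7. Proof of Theorem 4

Let $\lambda=z^6\neq0$. For $j=0,1,2$ put $z_j=e^{2\pi ij/3}z$, $C_j=\cosh z_j$ and $S_j=\sinh z_j$. The general solution of $y^{(6)}=\lambda y$ is
$$y=\sum_j(a_j\sinh z_jx+b_j\cosh z_jx).$$
Assume $C_0C_1C_2\ne0$, and use $c_j=a_jC_j+b_jS_j$ as coordinates in place of $a_j$. This change has determinant $C_0C_1C_2$.

The conditions $y''(0)=y^{(4)}(0)=0$ say that the $b_j$ have a common value $b$. The conditions $y'(1)=y^{(5)}(1)=0$ say that the $c_j$ have a common value $c$. Put $X=\sum_j1/C_j$ and $T=\sum_jS_j/C_j$. Then
$$y(0)=3b,\qquad y(1)=Tc+Xb,\qquad y'''(0)=z^3(Xc-Tb),\qquad y'''(1)=3z^3c.$$
So the remaining two conditions are
$$(X+1)c-Tb=0,\qquad Tc+(X-1)b=0. \tag{7.1}$$

The boundary forms contribute a factor $z^{0+1+\dots+5}=z^{15}$ to the determinant. The Wronskian of our fundamental system is also a nonzero constant times $z^{15}$. So, up to a nonzero constant, the characteristic determinant, normalised to be entire in $\lambda$, is
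$$\Delta(\lambda)=C_0C_1C_2(X^2+T^2-1).$$
Use $C_j^2-S_j^2=1$, the identity $z_0+z_1+z_2=0$, and the addition formula for $\cosh$. We obtain
$$\Delta(\lambda)=2(1+C_0+C_1+C_2)=8\prod_{j}\cosh\frac{z_j}2=8\prod_{k\ge0}\Big(1+\frac{\lambda}{((2k+1)\pi)^6}\Big).$$
By analyticity this holds for all $\lambda$. It gives the spectrum and shows that every eigenvalue is algebraically simple.

At $z=(2k+1)\pi i$ we have $C_0=-1$, $S_0=0$, $C_2=-C_1\ne0$ and $S_2=S_1$. Thus $X=-1$ and $T=0$, and (7.1) forces $b=0$. Every eigenfunction therefore satisfies the extra condition $y(0)=0$.

The polynomial $g=x^5-10x^3+15x^2-5x$ satisfies
$$g(0)=g'(1)=g'''(1)=g^{(4)}(0)=0,\qquad g''(0)=30,\qquad g''(1)=-10.$$
For $y\in D(L)$, integration by parts gives
$$\int_0^1y^{(6)}g=-10y'''(1)-30y'''(0)+120\big(y(0)-y(1)\big)=80\,y(0).$$
Since no eigenvalue is zero, $g$ annihilates every eigenfunction.

The annihilator of the eigenfunctions is therefore nonzero. It is invariant under the injective operator $(L^{-1})^*$. If it were finite-dimensional, it would contain an eigenvector of $(L^{-1})^*$ with nonzero eigenvalue. That eigenvalue is simple, so the eigenvector would pair non-trivially with the corresponding eigenfunction of $L$. This is impossible, so the annihilator is infinite-dimensional. ∎

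In particular, the statement recalled in [10, §2.2], that simple zeros of the characteristic determinant imply completeness, needs an additional hypothesis on the boundary conditions.

## References

1. N. I. Achieser, *Theory of Approximation*, Ungar, 1956.
2. E. B. Davies, *Linear Operators and their Spectra*, Cambridge University Press, 2007.
3. F. Gesztesy and V. Tkachenko, A Schauder and Riesz basis criterion for non-self-adjoint Schrödinger operators with periodic and antiperiodic boundary conditions, *J. Differential Equations* 253 (2012), 400–437.
4. G. M. Kesel'man, On the unconditional convergence of eigenfunction expansions of certain differential operators, *Izv. Vyssh. Uchebn. Zaved. Mat.* 39 (1964), 82–93.
5. G. Heinig and K. Rost, *Algebraic Methods for Toeplitz-like Matrices and Operators*, Birkhäuser, 1984.
6. J. Locker, *Eigenvalues and completeness for regular and simply irregular two-point differential operators*, Mem. Amer. Math. Soc., no. 911, 2008.
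7. A. Makin, On two-point boundary value problems for the Sturm–Liouville operator, arXiv:1512.06584.
8. V. P. Mikhailov, On Riesz bases in $L^2(0,1)$, *Dokl. Akad. Nauk SSSR* 144 (1962), 981–984.
9. A. Minkin, Resolvent growth and Birkhoff-regularity, *J. Math. Anal. Appl.* 323 (2006), 387–402; see also arXiv:math/0409181.
10. B. Pelloni and D. A. Smith, Spectral theory of some non-selfadjoint linear differential operators, *Proc. R. Soc. A* 469 (2013).
11. V. S. Rykhlov, On the completeness of eigenfunctions of one 5th-order differential operator, *Sovrem. Mat. Fundam. Napravl.* 68 (2022).
12. E. A. Shiryaev and A. A. Shkalikov, Regular and completely regular differential operators, arXiv:0707.0850.
13. A. A. Shkalikov, The completeness of eigenfunctions and associated functions of an ordinary differential operator with irregular-separated boundary conditions, *Funct. Anal. Appl.* 10 (1976), 305–316.
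14. A. A. Shkalikov, On the basis problem of the eigenfunctions of an ordinary differential operator, *Russian Math. Surveys* 34:5 (1979), 249–250.
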